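\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\YL}{Y_{\rm LL}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\title{\bf The complete $AdS_5\times S^5$ superstring\\ as a dynamic Landau-Lifshitz sigma-model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that the large charge limit of the complete Green-Schwarz action on $AdS_5\times S^5$, with all its bosons and to all orders in its fermions, is the $PSU(2,2|4)/PS(U(2|2)^2)$ Landau-Lifshitz sigma-model. Previously the two actions had been matched in truncations, or to quadratic order in the fermions. The limit is the first term of an exact rewriting. A change of variables built from the Lax connection removes the fast motion of the string to all orders in $\sqrt\lambda/L$. It leaves a local action whose Hamiltonian, the anomalous dimension, is given by a single residue. The first correction to the Landau-Lifshitz model is of order $\lambda^{3/2}$. We compute it for the whole theory and show that it changes the length $L$ and cannot be removed by a local redefinition. In the $su(2|3)$ sector it equals, coefficient included, the coherent state limit of the gauge theory vertex that turns three scalars into two fermions.
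\end{abstract}

\section{Introduction}\label{sec1}

Planar ${\cal N}=4$ super-Yang-Mills theory and Type IIB strings on $AdS_5\times S^5$~\cite{mal} are most easily compared on states with large charges~\cite{bmn}. In the gauge theory, anomalous dimensions are the energies of a spin-chain~\cite{mz}. A string with charge $L\gg\sqrt\lambda$ moves almost at the speed of light, and its classical energy can be expanded in $\sqrt\lambda/L$. Kruczenski~\cite{k} observed that in this large charge limit (LCL) one can compare actions, without solving either theory: the slow motion of the string and the long waves of the chain obey the same Landau-Lifshitz (LL) sigma model. The agreement was extended to order $\lambda^2$ in the $SU(2)$ sector~\cite{krt} and to the other bosonic sectors~\cite{bos,kt}. Bosonic LL models have since been interpreted as non-relativistic strings~\cite{smt}.

The fermions are harder. The one-loop spin-chain gives a LL model on the super-Grassmannian $PSU(2,2|4)/PS(U(2|2)^2)$~\cite{m1,s}, in which their equations are of second order in $\sigma$. In the Green-Schwarz (GS) action~\cite{mt} their equations are of first order, and there is a $\kappa$-symmetry. The two actions were matched at quadratic order in the fermions~\cite{m1,hl,st}, and the derivation of the complete LL action from the GS action was posed as a problem in~\cite{st}. Building on~\cite{aaf}, Stefa\'nski~\cite{s} matched all powers of the fermions in truncations with 4, 8 or 16 fermions and no transverse bosons. He proposed a $\kappa$-gauge for the general case and left the sub-leading terms open. The spectral curves of finite-gap solutions are also known to agree at one loop~\cite{bksz}. We know of no derivation that keeps the transverse bosons together with all powers of the fermions, even at leading order.

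Beyond leading order the spin-chain is dynamic: at order $\lambda^{3/2}$ its Hamiltonian changes the number of sites~\cite{b}. The effect is suppressed for long bosonic operators~\cite{min}, and the bosonic string has a conserved length in perturbation theory~\cite{kt,m2}. Mikhailov defined the anomalous dimension of a string as the generator of the centre of the superconformal group, and expressed it through local charges for bosonic strings~\cite{m3}. He expected this statement, rather than the one about the length, to survive the inclusion of fermions~\cite{m4}.

In this paper we treat the complete GS action to all orders in $T=\sqrt\lambda/2\pi$ at fixed $L$. Our results are the following.
\begin{itemize}
\item[(i)] After an explicit change of variables and a gauge choice, the GS action takes the closed form~(\ref{exact}), in which the fast motion is absent. Its Hamiltonian is the residue~(\ref{E}), which we prove to generate the centre.
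\item[(ii)] The leading term of this action is the complete $PSU(2,2|4)$ LL action. A further local redefinition puts all corrections into a local Hamiltonian $\sum_{n\ge2}T^nH_n$, leaving the LL Wess-Zumino term and the constraint undeformed.
\item[(iii)] The first correction $H_3$ is given by~(\ref{H3}). In the $su(2|3)$ sector it reproduces the length-changing vertex of~\cite{b}, including its coefficient. It implies that the length has no local conserved extension to the superstring.
\end{itemize}
Statements (i) and (ii) have direct analogues for the $AdS_2\times S^2$, $AdS_3\times S^3$ and $AdS_4\times CP^3$ supercosets. All results are classical and hold order by order in $T$; we make no claim about convergence. Outside the $su(2|3)$ sector we have not compared $H_3$ with gauge theory.

Our tools are known. We use the Lax connection of~\cite{bpr} in the Hamiltonian form of~\cite{vic}, with the residue pairing in the Zhukovsky variable introduced there. Integrals of quasi-momenta in this variable are the action variables of finite-gap strings~\cite{bksz,dv}. The splitting of the algebra by a null generator is familiar from Pohlmeyer reduction~\cite{gt}, and block-diagonalisation and factorisation are standard methods~\cite{bbt}.

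Section~\ref{sec2} formulates the LL model with a variable length. Section~\ref{sec3} constructs a periodic flow on the phase space of the GS string. Section~\ref{sec4} uses this flow to derive the large charge expansion, and section~\ref{sec5} contains the comparison with the dynamic spin-chain. The Hamiltonian is expanded in Appendix~\ref{appa} and checked against two known results in Appendix~\ref{appb}.

\section{Landau-Lifshitz sigma models of variable length}\label{sec2}

In this section we write the LL model in the form in which the string produces it, with the length as a dynamical variable.

\subsection{The space of light rays}

We use the supermatrix conventions of~\cite{af}. Let $\g=psu(2,2|4)$, and let $G$ be the supergroup with body $\widetilde{SU}(2,2)\times SU(4)$. We put $\ip XY={\rm Str}\,XY$, with the supertrace positive on the $su(2,2)$ block. Odd generators always carry Grassmann-odd coefficients, so this form is symmetric and the bracket is antisymmetric. The $\mathbb Z_4$ automorphism
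\begin{equation}\label{Omega}
\Omega(X)=-{\cal K}X^{st}{\cal K}^{-1},\qquad {\cal K}=\diag(\epsilon,\epsilon,\epsilon,\epsilon),
\end{equation}
with $\epsilon$ the $2\times2$ antisymmetric symbol, acts by $i^n$ on $\g^{(n)}$. The operator
\begin{equation}
WX=X^{(1)}-X^{(3)}
\end{equation}
is antisymmetric and equals $-i\Omega$ on the odd part of $\g$.

With $\Sigma=\diag(1,1,-1,-1)$, define the following elements of $\g^{(2)}$:
\begin{equation}
\Lambda_A=\tfrac i2\diag(\Sigma,0),\quad \Lambda_S=\tfrac i2\diag(0,\Sigma),\quad
\Lambda=\Lambda_A+\Lambda_S,\quad \tL=\tfrac12(\Lambda_S-\Lambda_A).
\end{equation}
Both $\Lambda$ and $\tL$ are null, and $\ip\Lambda\tL=1$. The operator $I=\ad\Lambda$ is antisymmetric and shifts the grading by 2. Its kernel and image give an orthogonal splitting
\begin{equation}
\g=\fk\oplus\fm,\qquad I^2|_{\fm}=-1,\qquad[\fk,\fm]\subset\fm,\qquad[\fm,\fm]\subset\fk .
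\end{equation}
Here $\fk=ps(u(2|2)^2)$. It consists of $\fk^{(0)}=su(2)^4$, of $\fk^{(2)}={\rm span}(\Lambda,\tL)$ and of 16 odd directions. The space $\fm$ has dimension $(16|16)$. The element $c=e^{2\pi\Lambda}$ is central in $G$ and translates global AdS time by $2\pi$.

By the Cartan decomposition of $\widetilde{SU}(2,2)$, every $g\in G$ can be written uniquely as
\begin{equation}\label{slice}
g=s\,e^{\kappa}e^{t\Lambda}k_A,\qquad s=e^{\xi}g_S\,e^{\theta},
\end{equation}
where $\xi\in\fm\cap su(2,2)$, $g_S\in SU(4)$, $\theta\in\fm_{\rm odd}$, $\kappa\in\fk_{\rm odd}$, $t\in\mathbb R$ and $k_A\in SU(2)^2\subset\widetilde{SU}(2,2)$. Let $\cS$ be the set of all $s$, modulo right multiplication by the $SU(2)^2\subset SU(4)$ that commutes with $\Lambda$. We denote its points by $y$. This is the space of supersymmetric light rays of~\cite{m1,m2}, and it has dimension $(17|16)$.

The map $y\mapsto N=s\Lambda s^{-1}$ makes $\cS$ a circle bundle over the super-Grassmannian. The fibre is rotated by $s\to se^{\varphi\Lambda_S}$, and
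\begin{equation}
\alpha=\ip\Lambda{s^{-1}ds}
\end{equation}
is a connection. A tangent vector $Y$ to $\cS$ is specified by $\alpha(Y)$ and by the $\fm$-component $B(Y)$ of $s^{-1}Ys$.

\subsection{The action}

The fields are a closed loop $y(\sigma)\in\cS$ and a density $p(\sigma)>0$. We write
\begin{equation}
dx=p\,d\sigma,\qquad L=\oint dx,\qquad J=s^{-1}s'=A+B,\qquad\nabla=\p_x+[A,\cdot\,],
\end{equation}
where a prime is $\p_x$, $A\in\fk$ and $B\in\fm$. Define
\begin{equation}\label{LL}
S_{\rm LL}=\int d\tau\Big[\oint d\sigma\,p\,\alpha(\p_\tau y-f\p_\sigma y)-T^2H_2\Big],\qquad
H_2=\frac14\oint dx\,\ip BB .
\end{equation}
The multiplier $f$ requires the loop to be horizontal, $\alpha(y')=0$.

To recognise this action, reparametrise $\sigma\in[0,2\pi]$ so that $p=L/2\pi$. The equation for the fibre angle is $\p_\tau p=\p_\sigma(fp)$. It makes $L$ constant and $f$ independent of $\sigma$, and $f$ can then be removed by a rigid rotation. Horizontality fixes the $\sigma$-dependence of the fibre angle. It has a periodic solution exactly when the loop $N(\sigma)$ has trivial holonomy, which is the zero-momentum condition on the chain. Since $\ip BB=\ip{N'}{N'}$, what remains is
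\begin{equation}\label{LLstd}
S_{\rm LL}=L\int d\tau\oint\frac{d\sigma}{2\pi}\Big[\ip\Lambda{s^{-1}\p_\tau s}-\frac{\lambda}{4L^2}\ip{\p_\sigma N}{\p_\sigma N}\Big].
\end{equation}
This is the continuum limit of the complete one-loop spin-chain~\cite{m1,s}.

The symplectic potential of~(\ref{LL}) is $\Theta_0=\oint dx\,\alpha(\delta y)$. Its differential
\begin{equation}\label{om0}
d\Theta_0(X,Y)=\oint d\sigma\,\big(Xp\;\alpha(Y)-Yp\;\alpha(X)\big)-\oint dx\,\ip{IB(X)}{B(Y)}
\end{equation}
is non-degenerate and contains no derivatives. The LL vector field is defined by $\iota_{\YL}d\Theta_0=-\delta H_2$. We write $s^{-1}\YL s=\hat A+\hat B$, with $\hat A\in\fk$ and $\hat B\in\fm$. Since
\[
\delta H_2=-\oint dx\,\Big(\tfrac12\ip{\nabla B}{B(\delta y)}+\tfrac14\ip BB\,\frac{\delta p}{p}\Big),
\]
we find
\begin{equation}\label{YLL}
\YL\,p=0,\qquad\hat B=\tfrac12I\nabla B,\qquad\alpha(\YL)=-\tfrac14\ip BB .
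\end{equation}
The odd part of $\hat A$ is then fixed algebraically by the form~(\ref{slice}) of $s$.

\section{The Green-Schwarz action and its periodic flow}\label{sec3}

At zero tension each point of the string moves along a light ray, $g\to ge^{\tau\Lambda}$. In this section we deform this motion into a Hamiltonian flow of the tensile superstring that is still exactly periodic, up to the central element $c$.

\subsection{The first order action}

In terms of $j_\mu=g^{-1}\p_\mu g$, the GS action is~\cite{mt,af}
\begin{equation}
S=-\frac T2\int d^2\sigma\Big(\gamma^{\mu\nu}\ip{j^{(2)}_\mu}{j^{(2)}_\nu}+\epsilon^{\mu\nu}\ip{j^{(1)}_\mu}{j^{(3)}_\nu}\Big),
\end{equation}
with $\det\gamma=-1$ and $\epsilon^{\tau\sigma}=1$. It is invariant under local right multiplication by $H=Spin(4,1)\times Spin(5)$. From now on $j\equiv j_\sigma$. The action is obtained by integrating out $P\in\g^{(2)}$ from
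\begin{equation}\label{first}
S=\int d^2\sigma\big(\ip\Pi{j_\tau}-eC_0-fC_1\big),\qquad\Pi=P+\frac T2Wj,
\end{equation}
where the Virasoro constraints are
\begin{equation}
C_0=\ip PP+T^2\ip{j^{(2)}}{j^{(2)}},\qquad C_1=\ip Pj=\ip\Pi j .
\end{equation}

For a fast string the $AdS_5$ part of $P$ is future timelike and the $S^5$ part is non-zero. An $H$ transformation therefore brings $P$ to the span of $\Lambda$ and $\tL$, leaving an $SU(2)^4$ gauge invariance. Then $C_0$ is linear in the coefficient of $\tL$, which we eliminate together with $e$:
\begin{equation}\label{P}
P=p\Lambda+q\tL,\qquad q=-\frac{T^2}{2p}\ip{j^{(2)}}{j^{(2)}} .
\end{equation}
The action becomes
\begin{equation}\label{S1}
S=\int d\tau\Big[\Theta(\p_\tau)-\oint d\sigma fC_1\Big],\qquad\Theta=\oint d\sigma\,\ip\Pi{g^{-1}\delta g}.
\end{equation}

We expand in $T$ at fixed $g$ and $p$. The action is homogeneous of degree one in $(T,p)$, so the actual parameter is $T/p\sim\sqrt\lambda/L$. We call a series \emph{local} if each coefficient depends on the fields at one point, polynomially in $p^{\pm1}$ and in finitely many $\sigma$-derivatives. A local functional is the integral of such a series. In this section we allow any $H$-frame in which $P=p\Lambda+O(T)$. A local $H$ transformation of the form $1+O(T)$ always restores~(\ref{P}).

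\subsection{The Lax connection and $\kappa$-symmetry}

We need only the spatial component of the Lax connection,
\begin{equation}\label{lax}
\cL(z)=\sum_{n=-2}^2z^n\ell_n,\qquad\ell_0=j^{(0)},\quad\ell_1=j^{(1)},\quad\ell_{-1}=j^{(3)},\quad\ell_{\pm2}=\frac12\Big(j^{(2)}\pm\frac PT\Big).
\end{equation}
It is equivariant, $\Omega\cL(z)=\cL(iz)$, and every equivariant Laurent polynomial with degrees from $-2$ to $2$ has this form. The constraints appear as
\begin{equation}\label{vir}
4T^2\ip{\ell_{\pm2}}{\ell_{\pm2}}=C_0\pm2TC_1 .
\end{equation}
Put $z=e^{v/2}$ and $u=T\coth v=T(z^4+1)/(z^4-1)$. Near $z=1$,
\begin{equation}\label{laxu}
\cL=j+\frac\Pi u+O(u^{-2}).
\end{equation}
For a Laurent series $F$ at $z=1$, let $\res F$ be the coefficient of $1/u$:
\begin{equation}\label{res}
\res F=T\mathop{\rm Res}_{v=0}\frac{F\,dv}{\sinh^2v}.
\end{equation}
We shall use the following property.
\begin{itemize}
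\item[$(*)$] Let $F(z)=F(iz)$ be rational, with poles only at $z^4=1$, $0$ and $\infty$, and of order at most three at the last two points. Then $\res F=0$.
\end{itemize}
Indeed, $F$ is a function of $z^4$, so it is regular at $0$ and $\infty$. It is therefore a polynomial in $u$.

Now let $\eta=\eta_0+\eta_1/u+\dots$ be $\g$-valued and regular at $z=1$. Suppose that $D\eta\equiv\p_\sigma\eta+[\cL,\eta]$ is again of the form~(\ref{lax}). Then
\begin{equation}
X_\eta\,g=g\eta_0,\qquad X_\eta\,\cL=D\eta
\end{equation}
defines a variation of $(g,P)$. By~(\ref{laxu}),
\begin{equation}\label{dPi}
X_\eta\Pi=\p_\sigma\eta_1+[j,\eta_1]+[\Pi,\eta_0].
\end{equation}
Let $Y$ be any other variation, with $g^{-1}Yg=\upsilon$ and hence $Yj=\p_\sigma\upsilon+[j,\upsilon]$. Inserting~(\ref{dPi}) and integrating by parts gives
\begin{align}
d\Theta(X_\eta,Y)&=\oint d\sigma\,\big(\ip{X_\eta\Pi}\upsilon-\ip{Y\Pi}{\eta_0}-\ip\Pi{[\eta_0,\upsilon]}\big)\nonumber\\
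&=-\oint d\sigma\,\big(\ip{\eta_1}{Yj}+\ip{\eta_0}{Y\Pi}\big)=-\oint d\sigma\,\res\ip\eta{Y\cL}.\label{key}
\end{align}

This formula exhibits the gauge symmetries. On the surface $C_0=C_1=0$ take
\begin{equation}
\eta=\varepsilon\,(z^2\ell_2+z\ell_1)+z\kappa_1+z^{-1}\kappa_3,\qquad[\ell_2,\kappa_1]=[\ell_{-2},\kappa_3]=0,
\end{equation}
with $\kappa_n\in\g^{(n)}$. The terms of $D\eta$ of degree $4$ and $\pm3$ cancel, and
\[
X_\eta\ell_2=\p_\sigma(\varepsilon\ell_2)+\varepsilon[\ell_0,\ell_2]+[\ell_1,\kappa_1],\qquad X_\eta\ell_{-2}=[\ell_{-1},\kappa_3].
\]
Thus $X_\eta$ preserves the constraints. For $Y$ tangent to the constraint surface, the $z^4$ term $\varepsilon\ip{\ell_2}{Y\ell_2}$ of $\ip\eta{Y\cL}$ vanishes, and $(*)$ gives $d\Theta(X_\eta,Y)=0$. Hence $X_\eta$, with a compensating change of $f$, is a gauge symmetry of~(\ref{S1}). These are the $\kappa$-symmetries and a reparametrisation transverse to the string.

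The null vectors $\ell_{\pm2}$ are conjugate to multiples of $\Lambda$ by elements $1+O(T)$ of $H$. With $\varepsilon=2T\hat\varepsilon/p$, the gauge transformations therefore take the form
\begin{equation}\label{gauge}
\delta g=g\big(\hat\varepsilon\Lambda+\hat\kappa+O(T)\big),\qquad\delta P=O(T),
\end{equation}
where $\hat\varepsilon\in\mathbb R$ and $\hat\kappa\in\fk_{\rm odd}$ are arbitrary functions of $\tau$ and $\sigma$.

\subsection{The anomalous dimension}

We regard $\cL$ as a series in $T$ whose coefficients are Laurent series in $v$. Its leading term is $\mu\Lambda$, with $\mu=p\sinh v/T$. There is a unique $\zeta\in\fm$ of order $T$ such that
\begin{equation}\label{diag}
\cL^U\equiv U^{-1}\cL U+U^{-1}\p_\sigma U\in\fk,\qquad U=e^\zeta .
\end{equation}
To see this, project~(\ref{diag}) on $\fm$. At order $T^n$ the coefficient $\zeta_{n+1}$ appears only through $p\sinh v\,I\zeta_{n+1}$, and $I$ is invertible on $\fm$. So each coefficient of $\zeta$ is a local expression in the previous ones, with a pole of finite order at $v=0$. We define
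\begin{equation}\label{E}
R=U\Lambda U^{-1},\qquad\cE=-\res\oint d\sigma\,\ip\Lambda{\cL^U}.
\end{equation}
The series $R$ satisfies $DR=0$. It is the only solution that is conjugate to $\Lambda$ by an element $1+O(T)$, since any such element is of the form $e^\zeta$ up to a right factor commuting with $\Lambda$.

A variation of $U$ changes $\ip\Lambda{\cL^U}$ by a total derivative, because $[\Lambda,\cL^U]=0$. Therefore
\begin{equation}\label{dE}
\delta\cE=-\oint d\sigma\,\res\ip R{\delta\cL}.
\end{equation}
We now show that $\cE$ is the anomalous dimension.

Let $\mathfrak r$ be the Lie algebra of equivariant rational $\g$-valued functions of $z$ that vanish at infinity and have poles only at $z^4=1$. Every Laurent series at $z=1$ is uniquely the sum of a Taylor series and an element of $\mathfrak r$. The latter is found by writing the polar part as a polynomial in $1/(z-1)$ and adding its $\mathbb Z_4$ images. In particular,
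\begin{equation}
R=\eta+\rho,\qquad\eta=\Lambda+O(T)\ \text{regular at }z=1,\qquad\rho=O(T)\in\mathfrak r .
\end{equation}
We have $D\eta=-D\rho$. The right side is rational and equivariant, with poles of order at most two at $0$ and $\infty$. The left side has no pole at $z=1$. So $D\eta$ has the form~(\ref{lax}), and $X\equiv X_\eta$ is a local vector field. It acts by $X\ell_2=0$ and $X\ell_{-2}=[\rho(0),\ell_{-2}]$. It thus preserves $C_0$ and $C_1$ at every $\sigma$, and $XP=O(T)$. By $(*)$ we have $\res\ip\rho{\delta\cL}=0$, so~(\ref{key}) and~(\ref{dE}) give
\begin{equation}\label{ham}
\iota_Xd\Theta=\delta\cE .
\end{equation}

Let $\Phi_\tau$ be the flow of $X$. It is found order by order, by variation of constants, starting from $g\to ge^{\tau\Lambda}$, and it is local. Along the flow define $h_\pm(\tau)$ by
\begin{equation}
h_+^{-1}\p_\tau h_+=\eta(\tau),\qquad h_-^{-1}\p_\tau h_-=-\rho(\tau),\qquad h_\pm(0)=1 .
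\end{equation}
Then $\cL(\tau)=\cL^{h_+}$ and $g(\tau)=g\,h_+|_{z=1}$, where quantities without an argument refer to $\tau=0$. Since $h_+=e^{\tau\Lambda}(1+O(T))$, the uniqueness of $R$ gives $R(\tau)=h_+^{-1}Rh_+$. Consequently
\[
\p_\tau(h_+h_-^{-1})=h_+R(\tau)h_-^{-1}=R\,h_+h_-^{-1},
\]
and the flow is given by the factorisation
\begin{equation}\label{fact}
h_+h_-^{-1}=Ue^{\tau\Lambda}U^{-1}.
\end{equation}
At $\tau=2\pi$ the right side is the central element $c$, so $\log(c^{-1}h_+)=\log h_-$. The first logarithm is a Taylor series and the second lies in $\mathfrak r$. Both must vanish, and we conclude that
\begin{equation}\label{period}
\Phi_{2\pi}(g,P)=(gc,P)\qquad\text{to all orders in }T .
\end{equation}

In particular, the expansion of $\Phi_\tau$ has no secular terms. Equations~(\ref{ham}) and~(\ref{period}) say that $\cE$ generates the deck transformation $c$, which is the definition of the anomalous dimension in~\cite{m3}. By~(\ref{dPi}), $X(g\Pi g^{-1})=\p_\sigma(g\eta_1g^{-1})$. So $\cE$ commutes with the $psu(2,2|4)$ Noether charges $\oint d\sigma\,g\Pi g^{-1}$.

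\section{The large charge expansion of the GS action}\label{sec4}

\subsection{An exact action for the slow variables}\label{sec41}

We make the time-dependent change of variables
\begin{equation}\label{change}
(g,P)(\tau)=\Phi_\tau\big((\tilde g,\tilde P)(\tau)\big).
\end{equation}
By~(\ref{ham}), the Lie derivative of $\Theta$ along $X$ is $\delta(\Theta(X)+\cE)$, and $X\cE=0$. Hence $\Phi_\tau^*\Theta=\Theta+\delta F_\tau$, where $\p_\tau F_\tau=\Phi_\tau^*\Theta(X)+\cE$. The explicit $\tau$-dependence of~(\ref{change}) adds $\Phi_\tau^*\Theta(X)=\p_\tau F_\tau-\cE$ to the Lagrangian. The terms with $F_\tau$ combine into a total derivative, and $C_1$ is unchanged. Therefore
\begin{equation}
S[g,P,f]=S[\tilde g,\tilde P,f]-\int d\tau\,\cE[\tilde g,\tilde P].
\end{equation}

The vector field $X$ is tangent to the constraint surface, where the gauge directions lie in the kernel of $d\Theta$. Equation~(\ref{ham}) then shows that $\cE$ is gauge invariant, so the new action has the symmetries~(\ref{gauge}). We use them, together with the residual $H$ invariance, to set $t=\kappa=0$ and $k_A=1$ in the decomposition~(\ref{slice}) of $\tilde g$. The fermions that remain are the sixteen in $\fm$, as in the gauge of~\cite{fpz} advocated in~\cite{s}.

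At $T=0$ the parameters $(\hat\varepsilon,\hat\kappa)$ act on $(t,\kappa)$ by an invertible matrix with no derivatives. Their action is therefore invertible to all orders. It follows that the gauge can be reached. It also follows that the Noether identities express the equations of $t$ and $\kappa$ through the others, so we may substitute $\tilde g=s(y)$ in the action. The result is
\begin{equation}\label{exact}
\boxed{\;S=\int d\tau\Big[(\Theta_0+T\Theta_1+T^2\Theta_2)(\p_\tau y-f\p_\sigma y)-\cE\Big]\;}
\end{equation}
where
\begin{equation}
\Theta_1=\frac12\oint dx\,\ip{WJ}{s^{-1}\delta s},\qquad
\Theta_2=-\frac12\oint dx\,\ip{J^{(2)}}{J^{(2)}}\ip\tL{s^{-1}\delta s},
\end{equation}
and $\cE$ is~(\ref{E}) evaluated at $g=s$. Nothing has been truncated or averaged. The action is still invariant under reparametrisations of $\sigma$.

\subsection{Matching the $PSU(2,2|4)$ LL model}\label{sec42}

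In Appendix~\ref{appa} we find $\cE=T^2\cE_2+T^3\cE_3+\dots$, with
\begin{align}
\cE_2&=\oint dx\,\Big(\tfrac14\ip BB+\ip\Lambda J\ip\tL J\Big),\label{E2}\\
\cE_3&=\oint dx\,\Big(\tfrac14\ip{WB}{I\nabla B}-\tfrac18\ip{WA}{[B,IB]}\Big).\label{E3}
\end{align}
Since $\ip\Lambda J=C_1/p^2+O(T^2)$, a shift of $f$ removes the second term of $\cE_2$, and changes $\cE$ otherwise only at order $T^4$. We make this shift, so that $\cE_2=H_2$.

On the slow time scale both $\p_\tau$ and $f$ are of order $T^2$. The leading terms of~(\ref{exact}) are then $\Theta_0$ and $T^2H_2$, and
\begin{equation}
S=S_{\rm LL}+\text{terms of relative order }\sqrt\lambda/L .
\end{equation}
This establishes the match of the complete GS action with~(\ref{LLstd}), including the zero-momentum condition, to all orders in the bosons and fermions.

\subsection{Canonical variables and the first correction}\label{sec43}

The corrections to $\Theta_0$ can all be moved into the Hamiltonian. Suppose that, up to an exact term, the potential is $\Theta_0+T^n\vartheta+O(T^{n+1})$, with $\vartheta$ local and reparametrisation invariant. After integrating by parts, $\vartheta$ contains no derivatives of the variations. By~(\ref{om0}), the equation
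\begin{equation}\label{moser}
\iota_Vd\Theta_0=-\vartheta
\end{equation}
has a unique solution $V$, which is local and commutes with reparametrisations. Pulling back by $\exp(T^nV)$ removes $\vartheta$ up to the differential of an invariant local functional. Such a differential drops out of the action: on $\p_\tau$ it gives a total derivative, and on the reparametrisation generated by $f$ it vanishes. By induction,
\begin{equation}\label{canon}
\boxed{\;S=\int d\tau\Big[\oint d\sigma\,p\,\alpha(\p_\tau y-f\p_\sigma y)-\sum_{n\ge2}T^nH_n\Big]\;}
\end{equation}

Each $H_n$ is local, reparametrisation invariant and of degree $1-n$ in $p$. So it is the $x$-integral of a function of $y$ with exactly $n$ derivatives, and $T^nH_n$ is of order $L(\sqrt\lambda/L)^n$. The Noether charges become local series $\oint dx\,N+O(T)$ that commute with the Hamiltonian on the constraint surface. This is the classical form of the deformed representation of a dynamic spin-chain~\cite{b}.

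The first step of the induction has $\vartheta=\Theta_1$, and it gives $H_3=\cE_3+VH_2$. From~(\ref{moser}) and~(\ref{YLL}),
\begin{equation}
VH_2=d\Theta_0(V,\YL)=-\Theta_1(\YL)=-\oint dx\,\Big(\tfrac14\ip{WB}{I\nabla B}+\tfrac12\ip{WA}{\hat A}\Big).
\end{equation}
The first term cancels the first term of~(\ref{E3}). We are left with
\begin{equation}\label{H3}
\boxed{\;H_3=-\frac12\oint dx\,\Big\langle WA,\;\hat A+\tfrac14[B,IB]\Big\rangle\;}
\end{equation}
This is the term of order $\lambda^{3/2}$ in the anomalous dimension of a general fast superstring. It involves only the odd part of $\fk$, and it vanishes on bosonic loops.

\subsection{Other backgrounds}

The derivation of~(\ref{exact}), (\ref{E2}) and~(\ref{canon}) used only three properties of the supercoset.
\begin{enumerate}
\item The algebra has a $\mathbb Z_4$ grading and a compatible non-degenerate invariant form.
\item The bosonic space is $AdS_n\times M$, with $M$ a compact symmetric space of rank one. This gives~(\ref{slice}), (\ref{P}) and $\fk^{(2)}={\rm span}(\Lambda,\tL)$.
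\item The operator $I$ is diagonalisable, and $e^{\tau\Lambda}$ is central for some $\tau>0$.
\end{enumerate}
They hold for the supercosets with body $AdS_2\times S^2$, $AdS_3\times S^3$ and $AdS_4\times CP^3$~\cite{other}. In the last case $I$ has eigenvalues $0,\pm i/2,\pm i$ and the period is $4\pi$. The LCL of each of these supercoset actions is therefore~(\ref{LL}), on the coadjoint orbit of $\Lambda$. For $AdS_4\times CP^3$ the metric $\ip BB$ differs from $\ip{N'}{N'}$, and~(\ref{H3}), which used $I^2=-1$, does not apply. Fields outside the supercoset are not covered by this statement.

\section{Matching the $su(2|3)$ dynamic spin-chain}\label{sec5}

In this section we evaluate $H_3$ in the sector where the gauge theory Hamiltonian of~\cite{b} is available for comparison.

\subsection{The string side}

Let $e_1,\dots,e_4$ and $f_1,\dots,f_4$ be the bases on which $su(2,2)$ and $su(4)$ act. The subalgebra $su(2|3)$ acts on $e_\beta$ ($\beta=1,2$) and on $f_1,f_2,f_3$. The sector consists of the points~(\ref{slice}) with $\xi=0$, $g_S\in SU(3)$, and $\theta$ mixing only $f_3$ with the $e_\beta$. It is parametrised by the unit vector
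\begin{equation}
{\bf V}=sf_3=(Z_1,Z_2,Z_3;\psi_1,\psi_2),\qquad|Z|^2+\bar\psi\psi=1 .
\end{equation}
Here $\alpha=i{\bf V}^\dagger d{\bf V}$, and the fibre rotation is ${\bf V}\to e^{-i\varphi}{\bf V}$. Horizontal loops obey ${\bf V}^\dagger{\bf V}'=0$ and have $H_2=\frac12\oint dx\,{\bf V}'^\dagger{\bf V}'$. By~(\ref{YLL}), $\YL$ is tangent to the sector.

For odd $X,Y\in\fk\cap su(2|3)$, equation~(\ref{Omega}) gives
\begin{equation}\label{Wform}
\ip X{WY}=i\,\epsilon^{ab}\epsilon^{\beta\gamma}X_{a\beta}Y_{b\gamma}+{\rm c.c.},
\end{equation}
where $X_{a\beta}$ is the entry in row $f_a$ ($a=1,2$) and column $e_\beta$. The matrix $e^\theta$ fixes $f_1$ and $f_2$, and has $(e^\theta)_{33}=|Z|$ and $(e^\theta)_{3\beta}=-\bar\psi_\beta$. Therefore
\[
(s^{-1}ds)_{a3}=(g_S^{-1}dg_S)_{a3}\,|Z|,\qquad(s^{-1}ds)_{a\beta}=-(g_S^{-1}dg_S)_{a3}\,\bar\psi_\beta ,
\]
and so
\begin{equation}
A_{a\beta}=-B_{a3}\,\bar\psi_\beta/|Z|,\qquad\hat A_{a\beta}=-\hat B_{a3}\,\bar\psi_\beta/|Z| .
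\end{equation}
On a horizontal loop,
\begin{equation}
B_{a3}=(g_S^{-1}Z')_a,\qquad\hat B_{a3}=\tfrac i2(g_S^{-1}Z'')_a,\qquad[B,IB]_{a\beta}=-2iB_{a3}B_{3\beta}.
\end{equation}

The commutator term of~(\ref{H3}) is proportional to $\epsilon^{ab}B_{a3}B_{b3}$ and vanishes. The other term contains $\epsilon^{\beta\gamma}\bar\psi_\beta\bar\psi_\gamma$, whose product with any further $\bar\psi$ is zero, so in it we may put $|Z|=1$. Since $\det g_S=1$ and the third column of $g_S$ is $Z/|Z|$, we have $\epsilon^{ab}\hat B_{a3}B_{b3}=-\frac i2\det(Z,Z',Z'')$ there. Thus, to all orders in the fermions,
\begin{equation}\label{H3su23}
T^3H_3=-\frac{T^3}4\oint dx\,\det(Z,Z',Z'')\,\epsilon^{\beta\gamma}\bar\psi_\beta\bar\psi_\gamma+{\rm c.c.}
\end{equation}

\subsection{The spin-chain side}

The $su(2|3)$ Hamiltonian was determined in section 3 of~\cite{b}. In terms of ${\sf g}^2=\lambda/8\pi^2=T^2/2$ it reads
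\begin{equation}\label{beisert}
\delta D={\sf g}^2\sum_l(1-P_{l,l+1})-\frac{{\sf g}^3}{\sqrt2}\sum_l\big(e^{i\beta_0}{\cal V}_l+{\rm h.c.}\big)+O({\sf g}^4).
\end{equation}
Here $P_{l,l+1}$ is the graded permutation. The vertex ${\cal V}_l$ replaces three adjacent scalars $\phi_i\phi_j\phi_k$ by the two fermions $\epsilon_{ijk}\epsilon^{\beta\gamma}\psi_\beta\psi_\gamma$. The constant $\beta_0$ can be given any value by a change of phase of the fermions.

Given a smooth horizontal loop ${\bf V}(\sigma)$, form the coherent states $|L\rangle=\bigotimes_{l=1}^L{\bf V}(2\pi l/L)$. The first term of~(\ref{beisert}) has expectation value ${\sf g}^2\oint dx\,{\bf V}'^\dagger{\bf V}'=T^2H_2$ at large $L$. The second connects neighbouring lengths. Its classical symbol, that is its expectation value in a slowly varying superposition of the $|L\rangle$, is obtained from $\langle L-1|{\cal V}_l|L\rangle$ and its conjugate.

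In this matrix element each spectator site is compared with a point of the loop displaced by $O(1/L)$. Because the loop is horizontal, each overlap is $1+O(L^{-2})$, and their product is $1+O(1/L)$. The sites on which ${\cal V}_l$ acts give $\epsilon^{\beta\gamma}\bar\psi_\beta\bar\psi_\gamma+O(1/L)$ times
\begin{equation}
\det\big(Z(x-1),Z(x),Z(x+1)\big)=\det(Z,Z',Z'')+O(L^{-4}).
\end{equation}
The leading term here is of order $L^{-3}$. Summing over $l$, the symbol of the length-changing term is
\begin{equation}
-\frac{{\sf g}^3}{\sqrt2}\,e^{i\beta_0}\oint dx\,\det(Z,Z',Z'')\,\epsilon^{\beta\gamma}\bar\psi_\beta\bar\psi_\gamma+{\rm c.c.}+O({\sf g}^3L^{-3}).
\end{equation}
Since ${\sf g}^3/\sqrt2=T^3/4$, this agrees with~(\ref{H3su23}) up to the conventional phase. The vertex that changes the length of the chain thus comes from the Wess-Zumino term of the classical string.

\subsection{The length is not conserved}

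Finally we show that~(\ref{H3su23}) is not an artefact of our variables. The length $L$ generates the rigid fibre rotation, under which the two terms of~(\ref{H3su23}) have charges $\pm1$. A local canonical transformation of order $T$, with reparametrisation invariant generator $F$, changes $H_3$ by $\YL F$ up to a sign. Likewise, $L+TF+\dots$ is conserved at order $T^3$ only if $\YL F=\pm\p_\varphi H_3$ on horizontal loops. To remove $H_3$, or to extend $L$, one therefore needs an $F$ such that $\YL F$ has the charge $\pm1$ components of~(\ref{H3su23}), up to constant factors.

By scaling in $p$, only the part of $F$ with one derivative is relevant, and this is the integral of a one-form on $\cS$. Since $\YL$ is tangent to the $su(2|3)$ sector, we may restrict the one-form to that sector. We may also average it over $SU(3)\times SU(2)$, which preserves $\YL$ and $H_3$.

An $SU(3)$-invariant one-form depends on $Z$ only through $|Z|^2$, $Z^\dagger dZ$ and $dZ^\dagger Z$, because the remaining components of $dZ$ are doublets under the stabiliser of $Z$. These three quantities are neutral. Invariance under $SU(2)$ makes the number of fermions even. So the one-form has only even charges. As $\YL$ commutes with the fibre rotation, $\YL F$ has no component of charge $\pm1$.

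Hence $H_3$ cannot be removed locally, and no local conserved charge of the superstring reduces to $L$ at $T=0$. For bosonic loops the obstruction vanishes, in agreement with~\cite{kt,min,m2}.

\appendix

\section{Expansion of the Hamiltonian}\label{appa}

We use $x$ as the coordinate, so that $p=1$, $\mu=\sinh v/T$ and $q=-\frac12T^2\ip{J^{(2)}}{J^{(2)}}$. Write $\cL=\mu\Lambda+\cA+\cB$, where
\begin{equation}
\cB=B^{(0)}+e^{v/2}B^{(1)}+\cosh v\,B^{(2)}+e^{-v/2}B^{(3)} .
\end{equation}
Here $\cA$ is the same combination of the $A^{(n)}$, plus the term $\mu q\tL=O(T)$. Put $\cD=\p_x+[\cA,\cdot\,]$. For $\zeta\in\fm$ of order $T$, the identity $\ip\Lambda{[X,\zeta]}=\ip{IX}\zeta$ gives
\begin{multline}\label{expand}
\ip\Lambda{\cL^{e^\zeta}}=\ip\Lambda\cA+\ip{I\cB}\zeta-\tfrac12\ip\zeta{(\mu-I\cD)\zeta}\\
+\tfrac16\ip{I[[\cB+\tfrac14\mu I\zeta,\zeta],\zeta]}\zeta+O(T^4).
\end{multline}
As noted above~(\ref{dE}), the integral of this expression is stationary at the solution of~(\ref{diag}). We extremise the terms linear and quadratic in $\zeta$, and insert $\zeta=I\cB/\mu$ in the last term. This yields
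\begin{equation}\label{Q}
\cE=-\res\oint dx\,\Big(\ip\Lambda\cA+\frac12\ip\cB{(\mu-I\cD)^{-1}\cB}-\frac{\ip{[\cB,I\cB]}{[\cB,I\cB]}}{8\mu^3}\Big)+O(T^5).
\end{equation}
The omitted terms are at least quartic in $\cB$. If $I^2\neq-1$, the leading solution is $\zeta=-I^{-1}\cB/\mu$, and the term $\ip\cB\cB/2\mu$ is unchanged.

Only functions odd in $v$ contribute to~(\ref{res}). The residues we need are
\begin{equation}
\mathop{\rm Res}_{v=0}\frac{dv}{\sinh^nv}=1,\ -\frac12,\ \frac38\qquad\text{for }n=1,\,3,\,5 .
\end{equation}

\paragraph{Order $T^2$.} We have $\ip\Lambda\cA=\cosh v\,\ip\Lambda J+\mu q$, so $\res\ip\Lambda\cA=q$. Also
\[
\ip\cB\cB=\ip BB+\sinh^2v\,\ip{B^{(2)}}{B^{(2)}} .
\]
Therefore
\[
\cE_2=\oint dx\,\Big(\tfrac12\ip{J^{(2)}}{J^{(2)}}+\tfrac14\ip BB-\tfrac12\ip{B^{(2)}}{B^{(2)}}\Big).
\]
Using $\ip{J^{(2)}}{J^{(2)}}=\ip{B^{(2)}}{B^{(2)}}+2\ip\Lambda J\ip\tL J$, we obtain~(\ref{E2}).

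\paragraph{Order $T^3$.} We need the odd part of $\oint dx\,\ip\cB{I\cD\cB}$ at $q=0$. Since $I$ has grade 2, this Laurent polynomial contains only $z^{\pm2}$ and $z^{\pm6}$. The powers $z^{\pm6}$ come only from $\cosh^3v\,\ip{B^{(2)}}{I[A^{(2)},B^{(2)}]}$, which is even in $v$. The odd part is therefore $\sinh v$ times the derivative at $v=0$.

At $v=0$ we have $\p_v\cB=\frac12WB$ and $\p_v\cA=\frac12WA$, and $I\nabla$ is symmetric under the integral. So this derivative equals
\[
\oint dx\,\Big(\ip{WB}{I\nabla B}+\tfrac12\ip B{I[WA,B]}\Big).
\]
It enters $\cE_3$ with the factor $(-\frac12)(-\frac12)=\frac14$. Finally $\ip B{I[WA,B]}=-\ip{WA}{[B,IB]}$, which gives~(\ref{E3}).

\section{Two checks of the higher orders}\label{appb}

\subsection{The plane-wave spectrum}

Take $s=e^\chi$ with $\chi\in\fm$, and work to quadratic order in $\chi$ but to all orders in $T$. At this order $\Theta_1$ is exact and $\Theta_2$ does not contribute. In~(\ref{Q}) we use $(\mu-I\p_x)^{-1}=(\mu+I\p_x)/(\mu^2+\p_x^2)$. For a polynomial $F$, the substitution of $\sinh v$ for $v$ in~(\ref{res}) shows that
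\begin{equation}
-\p_x^2\,\res\frac{\mu\,F(\cosh^2v)}{\mu^2+\p_x^2}=\frac{F(\omega^2)}{\omega}-F(1),\qquad\omega=\sqrt{1-T^2\p_x^2}.
\end{equation}
For the fermions $\cB=e^{vW/2}\chi'$, and $W$ anticommutes with $I$. Including the term $-q$, we find
\begin{equation}
\cE=\frac12\oint dx\,\ip\chi{(1-\omega^{-1})M\chi},\qquad
M=\begin{cases}1&\text{on }\fm^{(0)},\\ \omega^2&\text{on }\fm^{(2)},\\ 1-TWI\p_x&\text{on }\fm_{\rm odd}.\end{cases}
\end{equation}
The equation of motion is $I\p_\tau\chi=(1-\omega^{-1})M\chi$. For bosons and fermions alike $(IM)^2=-\omega^2$. The $n$-th Fourier modes therefore all have frequency
\[
\omega-1=\sqrt{1+\lambda n^2/L^2}-1,
\]
which is the anomalous dimension found in~\cite{bmn}.

\subsection{The $SU(2)$ sector at order $\lambda^2$}

Take a horizontal loop with $\psi=Z_1=0$, and let $s\in SU(2)$ act on $f_2$ and $f_3$. Then $A=0$, and $B$ has one independent entry $w=B_{23}$, with
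\[
\ip BB=2|w|^2,\qquad\ip{[B,IB]}{[B,IB]}=8|w|^4,\qquad q=-\tfrac12T^2|w|^2 .
\]
The matrix $\Omega B$ acts on $f_1$ and $f_4$, and $\cB=\frac12(1+\cosh v)B+\frac12(1-\cosh v)\Omega B$. The term $\mu q\tL$ in $\cD$ contributes a multiple of $\res\,(1+\cosh^2v)/\mu=0$. From~(\ref{Q}),
\begin{align*}
\cE_4&=-\oint dx\mathop{\rm Res}_{v=0}\frac{dv}{\sinh^5v}\Big[\frac{1+\cosh^2v}2|w'|^2-\frac{1+6\cosh^2v+\cosh^4v}8|w|^4\Big]\\
&=-\frac18\oint dx\,|w'|^2 .
\end{align*}

On bosonic loops $\Theta_1$ vanishes, so the argument of section~\ref{sec43} gives $H_4=\cE_4-\Theta_2(\YL)$. Here $\ip\tL{s^{-1}ds}=\alpha/2$, and~(\ref{YLL}) gives $\Theta_2(\YL)=\frac18\oint dx\,|w|^4$. The unit spin vector $\vec n$ satisfies $\vec n'^2=4|w|^2$ and $\vec n''^2=4|w'|^2+16|w|^4$. Hence
\begin{equation}
H_4=-\frac1{32}\oint dx\,\Big(\vec n''^2-\frac34(\vec n'^2)^2\Big).
\end{equation}
This is the two-loop term obtained in~\cite{krt} from both the string and the spin-chain.

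\end{document}
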